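\documentclass{amsart}

\usepackage{amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\dom}{dom}
\newcommand{\seq}[2]{\langle #1 \mid #2 \rangle}
\newcommand{\Col}{\textup{Col}}
\newcommand{\ON}{\textup{ON}}
\newcommand{\ZFC}{\textup{\textsf{ZFC}}}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\G}{\mathcal G}
\newcommand{\gcut}{\textup{\textsf{cut}}}
\newcommand{\gchoose}{\textup{\textsf{choose}}}
\newcommand{\candc}{\textsf{\textup{c\&c}}}

\title[Determinacy for Long Cut and Choose Games]{A Short Proof of Consistent Determinacy for Long Cut and Choose Games}
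\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Levine recently showed, relative to a proper class of supercompact cardinals, that the cut and choose game $\G^\mu_{<\lambda}(\B)$ can be determined simultaneously for all complete Boolean algebras $\B$, all successor cardinals $\lambda$, and all $\mu<\lambda$. We give a simpler proof, in which a winning strategy is read off from a reply to one generic list of cuts. It needs no distributivity laws, no ultrafilters on $\B$, and no absorption theorem, and it lifts embeddings only through a single L\'evy collapse. The same argument covers all regular uncountable $\lambda$, the case $\mu=\lambda$, and algebras that are not complete.
\end{abstract}

\maketitle

\section{Introduction}

Infinite games in which one player, $\gcut$, repeatedly splits an object and the other, $\gchoose$, keeps one of the pieces go back to Ulam \cite{Ulam1964}. Jech studied the version played on a Boolean algebra, where the aim of $\gchoose$ is that the selected pieces have a nonzero lower bound, and related it to distributivity \cite{Jech1984}. Dobrinen carried this analysis over to uncountable lengths \cite{Dobrinen2003}. Zapletal constructed an algebra on which the game of length $\omega$ is undetermined. He also used a supercompact cardinal to obtain a model in which $\gchoose$ wins that game on every algebra that adds no $\omega_1$-sequences, and he asked about algebras that merely add no subsets of $\omega_1$ \cite[Question 2]{Zapletal1995}.

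Levine answered this question by considering the game $\G^\mu_{<\lambda}(\B)$, where the cuts have $\mu$ pieces and $\gchoose$ only has to survive each stage below $\lambda$. His main theorem gives a model, starting from a proper class of supercompact cardinals, in which this game is determined whenever $\B$ is complete, $\lambda$ is a successor cardinal, and $\mu<\lambda$ \cite[Theorem 2.14]{Levine2026}. Assuming that $\gcut$ has no winning strategy, he obtains in turn a strong distributive law, a $<\!\lambda$-complete ultrafilter on $\B$ in a further extension, and a strategy for $\gchoose$ in that extension. A preservation lemma, proved by building a tree of conditions, brings the strategy back. To handle all $\lambda$ together he iterates collapses, absorbs the tail of the iteration into the image of a collapse, and lifts an embedding through the tail.

In Section~\ref{sec-main} we take a more direct route. If $\gcut$ has no winning strategy, then every list of cuts announced in advance has a successful reply. By one application of elementarity, the list added by a collapse has a successful reply too, and $\gchoose$ plays by deciding more and more of a name for it. The tail of the iteration is handled by letting the same list mention conditions from the tail. We never lift an embedding through the tail, and we construct only one strategy, in the model where it is wanted.

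Several ingredients are borrowed. The iteration is Levine's, up to supports and indexing, and so is the idea of applying the hypothesis on $\gcut$ to the pointwise image of the set of all cuts. Playing a game with the help of a descending sequence of collapsing conditions goes back to Galvin, Jech and Magidor \cite{GJM1978}. Definition~\ref{def-chain} is a bare form of the usual projection from a collapse onto a closed poset (see \cite[Lemma 2.1]{MagidorShelah1996}). The closest work apart from Levine's is that of K\"onig, who used generic descending sequences to show that his Game Reflection Principle \cite{Koenig2004} holds after collapsing a supercompact cardinal to $\omega_2$ and then forcing with a sufficiently closed poset \cite[Theorem 25]{Koenig2007}. The case $\lambda=\omega_1$ of Theorem~\ref{thm-local} can be deduced from that result, whose proof also goes through absorption and a lift through the second poset. None of these results is assumed below.

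\subsection{Definitions and Notation}

We use textbook forcing and large cardinal theory as in \cite{Jech2003}. Throughout, $\lambda$ is a regular uncountable cardinal and $\mu$ is a nonzero cardinal. A poset is \emph{$<\!\delta$-closed} if its descending sequences of length less than $\delta$ have lower bounds. A set $A$ \emph{avoids} a family $F$ if no member of $F$ is a subset of $A$.

For a set of ordinals $X$, a condition in $\Col(\lambda,X)$ is a function $r$ with $\dom(r)\in[X]^{<\lambda}$ such that $r(\alpha)\in{}^{<\lambda}\alpha$ for each $\alpha\in\dom(r)$. We read $r(\alpha)$ as the empty sequence for other $\alpha$, and we order conditions by coordinatewise end-extension. The coordinatewise union of a descending sequence of length less than $\lambda$ is a condition. If $\kappa>\lambda$ is inaccessible, then the L\'evy collapse $\Col(\lambda,<\!\kappa)=\Col(\lambda,[0,\kappa))$ forces $\kappa=\lambda^+$.

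\begin{definition}
Let $\B$ be a Boolean algebra. A \emph{$\mu$-partition} is a sequence $\seq{a_i}{i<\mu}$ of pairwise disjoint, possibly zero, elements with join $1_\B$. In the game $\G^\mu_{<\lambda}(\B)$, the player $\gcut$ first names a nonzero $\bar b\in\B$. Then, in each round $\xi<\lambda$, $\gcut$ plays a $\mu$-partition and $\gchoose$ selects an entry $c_\xi$ of it. The run is won by $\gchoose$ if
\[
\{\bar b\}\cup\{c_\xi\mid\xi<\eta\}
\]
has a nonzero lower bound for every $\eta<\lambda$, and by $\gcut$ otherwise. The game is \emph{determined} if one of the players has a winning strategy.

The classical game $\G^\candc_\omega(\B)$ has $\mu=2$, stops after $\omega$ rounds, and is decided by the same test with $\eta=\omega$.
\end{definition}

For complete $\B$ one may instead have $\gcut$ partition the current meet $c=\bar b\wedge\bigwedge_{\zeta<\xi}c_\zeta$. Winning strategies for either player translate between the two versions: in one direction we meet every entry with $c$, and in the other we join the complement of $c$ to the first entry.

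\section{Reproving a Theorem of Levine}\label{sec-main}

\subsection{Lists and Replies}

We will only need strategies for $\gcut$ that ignore the opponent.

\begin{definition}
We say that $\gcut$ \emph{wins by a list} in $\G^\mu_{<\lambda}(\B)$ if there are an opening move and a fixed $\lambda$-sequence of $\mu$-partitions that defeat every sequence of selections.
\end{definition}

It is convenient to code runs by ordinals.

\begin{definition}\label{def-fatal}
Fix an opening move $\bar b$ and an enumeration $\seq{\seq{a^\alpha_i}{i<\mu}}{\alpha<\theta}$ of the $\mu$-partitions of $\B$, with repetitions permitted. A run is then given by a \emph{list} $g:\lambda\to\theta$ and a \emph{reply} $y:\lambda\to\mu$. Its \emph{record} is
\[
\rec(g,y)=\{(g(\xi),y(\xi))\mid\xi<\lambda\}.
\]
A set $s\in[\theta\times\mu]^{<\lambda}$ is \emph{fatal} if $\{\bar b\}\cup\{a^\alpha_i\mid(\alpha,i)\in s\}$ has no nonzero lower bound.
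\end{definition}

Since $\lambda$ is regular, $\gchoose$ wins a run exactly when its record avoids the family of fatal sets. The terms of a list can also be read as conditions in a poset.

\begin{definition}\label{def-chain}
Let $\Q$ be a poset whose elements are ordinals, and let $t$ be a sequence of ordinals. Go through $t$ in order, and \emph{keep} a term if it belongs to $\Q$ and is $\le_\Q$ every term kept so far. Let $D_\Q(t)$ be the set of kept terms.
\end{definition}

The kept terms form a descending sequence that is no longer than $t$. Whether a term is kept does not depend on later terms. Finally, a lower bound of $D_\Q(t)$ is kept if we append it to $t$.

\subsection{The Generic List and Zapletal's Question}

Levine's answer to Zapletal is the following.

\begin{theorem}[{\cite[Theorem 2.11]{Levine2026}}]\label{thm-zapletal}
If $\kappa$ is supercompact, then $\Col(\omega_1,<\!\kappa)$ forces that $\gchoose$ has a winning strategy in $\G^\candc_\omega(\B)$ whenever $\B$ adds no subsets of $\omega_1$.
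\end{theorem}

Both this and the global theorem will follow from the next statement. For trivial $\Q$ it gives \cite[Theorem 2.12]{Levine2026}.

\begin{theorem}\label{thm-local}
Let $\kappa>\lambda$ be supercompact, let $G$ be $\Col(\lambda,<\!\kappa)$-generic over $V$, and let $H$ be generic over $V[G]$ for a poset $\Q$ that is $<\!\kappa$-closed in $V[G]$. In $V[G][H]$, let $\B$ be a Boolean algebra and let $\mu\le\lambda$. Then in $\G^\mu_{<\lambda}(\B)$, either $\gcut$ wins by a list or $\gchoose$ has a winning strategy.
\end{theorem}

\begin{proof}
Put $W=V[G]$, and suppose that $\gcut$ does not win by a list in $W[H]$. It suffices to find a winning strategy against each opening move, so fix $\bar b$. Take a cardinal $\theta\ge\kappa$ large enough that the $\mu$-partitions can be enumerated as in Definition~\ref{def-fatal} and that $|\Q|^W\le\theta$. We may assume that the elements of $\Q$ are ordinals below $\theta$. Write $D$ for $D_\Q$.

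Let $F\in W[H]$ be the family of fatal sets, and let $\dot F\in W$ be a $\Q$-name for it. Restricting $\Q$ below a member of $H$, we may assume that $\Q$ forces every list to have a reply whose record avoids $\dot F$. In $W$, define
\[
F_q=\{s\in[\theta\times\mu]^{<\lambda}\mid q\Vdash_\Q \check s\in\dot F\}\qquad(q\in\Q).
\]
These families grow as $q$ gets stronger. Since $\Q$ adds no $\lambda$-sequences of ordinals, $F=\bigcup_{q\in H}F_q$.

\medskip\noindent\emph{Step 1: Lists in $W$.}
In $W$, every list $g$ has a reply $y$ such that
\begin{equation}\tag{$*$}\label{star}
\rec(g,y)\text{ avoids }F_q\text{ for all }q\in D(g).
\end{equation}
Indeed, $D(g)$ has a lower bound by closure. As $\Q$ adds no replies, some extension $q'$ of this bound forces, for a particular $y\in W$, that $\rec(g,y)$ avoids $\dot F$. Then $\rec(g,y)$ avoids $F_{q'}$, which includes $F_q$ for all $q\in D(g)$.

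\medskip\noindent\emph{Step 2: The generic list.}
In $V$, take an elementary $j:V\to M$ with critical point $\kappa$ such that $j(\kappa)>\theta$ and ${}^\theta M\subseteq M$. Then
\[
j(\Col(\lambda,<\!\kappa))\cong\Col(\lambda,<\!\kappa)\times\R,\quad\text{where }\R=\Col(\lambda,[\kappa,j(\kappa))).
\]
Let $K$ be any $\R$-generic filter over $W$. Since $j$ fixes every member of $G$, it extends to an elementary $j:W\to M[G][K]$ by $j(\dot x_G)=j(\dot x)_{G\times K}$. Let $g:\lambda\to\theta$ be the surjection that $K$ adds at coordinate $\theta$. We show that this list also has a reply satisfying \eqref{star}.

We have $j\circ g\in M[G][K]$ because $j{\upharpoonright}\theta\in M$. By Step 1 and elementarity, there is $y:\lambda\to\mu$ in $M[G][K]$ such that $\rec(j\circ g,y)$ avoids $j(F_q)$ whenever $q\in\Q$ and $j(q)\in D_{j(\Q)}(j\circ g)$. Since $j$ preserves and reflects both membership in $\Q$ and the order of $\Q$, the same positions are kept in $g$ and in $j\circ g$. Hence $\rec(j\circ g,y)$ avoids $j(F_q)$ for all $q\in D(g)$. If for such a $q$ some $s\in F_q$ were a subset of $\rec(g,y)$, then, as $|s|,\mu<\kappa$, we would have
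\[
j(s)=\{(j(\alpha),i)\mid(\alpha,i)\in s\}\subseteq\rec(j\circ g,y),
\]
although $j(s)\in j(F_q)$. This proves \eqref{star}.

Let $\dot g$ be the canonical name for $g$. The record just found lies in $W[K]$, and $K$ was arbitrary. So there is an $\R$-name $\dot A\in W$ such that
\begin{equation}\tag{$**$}\label{name}
\Vdash_\R\ \dot A\subseteq\theta\times\mu,\ \ \dom(\dot A)=\theta,\ \text{ and }\dot A\text{ avoids }F_q\text{ for all }q\in D(\dot g).
\end{equation}
We have no further use for $j$ or $K$. The relation $\Vdash_\R$ is always that of $W$.

\medskip\noindent\emph{Step 3: The strategy.}
Work in $W[H]$. For $r\in\R$, write $D(r)$ for $D(r(\theta))$, and write $r{}^\frown q$ for the extension of $r$ obtained by appending $q$ to $r(\theta)$. Call $r$ \emph{good} if $D(r)\subseteq H$.

If $r$ is good, then $D(r)$ has a lower bound in $H$. Indeed, $D(r)\in W$, and by closure of $\Q$ the conditions that extend or are incompatible with each member of $D(r)$ are dense. Also, the union of a descending sequence of good conditions of length less than $\lambda$ is good. It is a condition because the sequence belongs to $V$, and each of its kept terms was already kept in a member of the sequence.

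\begin{claim}
If $r$ is good and $\alpha<\theta$, then there are a good $r'\le r$ and $i<\mu$ such that $r'\Vdash_\R(\alpha,i)\in\dot A$.
\end{claim}

Say that $r'$ \emph{answers} $\alpha$ if it forces $(\alpha,i)\in\dot A$ for some $i<\mu$. Let $E\in W$ be the set of $q'\in\Q$ that are lower bounds of $D(r')$ for some $r'\le r$ answering $\alpha$. As $H$ is closed upwards, it is enough to show that $H$ meets $E$. Let $q_0\in H$ be a lower bound of $D(r)$. Given $q\le q_0$, use \eqref{name} to extend $r{}^\frown q$ to some $r'$ answering $\alpha$, and take a lower bound $q'$ of $D(r')$. Then $q'\in E$, and $q'\le q$ because $q\in D(r')$. Thus $E$ is dense below $q_0$, which proves the claim.

The player $\gchoose$ now maintains a descending sequence of good conditions $r_\xi$. Suppose that in round $\xi$ the partition played by $\gcut$ has least index $\alpha_\xi$. Then $\gchoose$ applies the claim to $\alpha_\xi$ and the union of the earlier conditions (the empty condition if $\xi=0$), takes the first suitable pair $(r_\xi,i_\xi)$ in a fixed well-order, and selects entry $i_\xi$.

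Suppose that the record of such a run had a fatal subset $s$. By regularity of $\lambda$, some $r_\eta$ forces $s\subseteq\dot A$. Pick $q\in H$ such that $s\in F_q$ and $q$ is a lower bound of $D(r_\eta)$. Then $r_\eta{}^\frown q$ forces both $q\in D(\dot g)$ and $s\subseteq\dot A$, contradicting \eqref{name}. So the strategy is winning.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-zapletal}]
Work in the extension. Given a nonzero $\bar b$ and binary partitions $\seq{\langle a^\xi_0,a^\xi_1\rangle}{\xi<\omega_1}$, some nonzero $c\le\bar b$ decides the set of $\xi$ for which $a^\xi_1$ is in the $\B$-generic filter. Then $c$ lies below one entry of each partition, so $\gcut$ does not win by a list in $\G^2_{<\omega_1}(\B)$. By Theorem~\ref{thm-local} with trivial $\Q$, the player $\gchoose$ has a winning strategy in that game. Its restriction to the first $\omega$ rounds wins $\G^\candc_\omega(\B)$.
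\end{proof}

\subsection{All Regular Cardinals at Once}

We recall two general facts about forcing.

\begin{fact}[L\'evy--Solovay, see {\cite[Chapter 21]{Jech2003}}]\label{fact-small}
A supercompact cardinal $\kappa$ remains supercompact after forcing with a poset in $V_\kappa$.
\end{fact}

\begin{fact}\label{fact-iteration}
Let $\seq{\P_\alpha}{\alpha\in\ON}$ be a definable iteration of set forcings with inverse limits at all limit ordinals. Let $G$ be generic for $\bigcup_\alpha\P_\alpha$, and let $G_\alpha$ be the induced filter on $\P_\alpha$.
\begin{enumerate}[(1)]
\item Suppose that $\delta$ is regular in $V[G_\alpha]$ and that a condition in $G_\alpha$ forces all iterands with index in $[\alpha,\beta)$ to be $<\!\delta$-closed. Then $V[G_\beta]$ is an extension of $V[G_\alpha]$ by a $<\!\delta$-closed poset.
\item If for every $\delta$ all sufficiently late iterands are forced to be $<\!\delta$-closed, then $V[G]=\bigcup_\alpha V[G_\alpha]$ satisfies $\ZFC$.
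\end{enumerate}
\end{fact}

Part (1) is the factor lemma \cite[Chapter 21]{Jech2003}, with lower bounds taken coordinatewise. For part (2), see \cite[Theorem 95]{Reitz2006}.

The following contains Levine's main theorem \cite[Theorem 2.14]{Levine2026}.

\begin{theorem}\label{thm-global}
If there is a proper class of supercompact cardinals, then there is a class forcing extension satisfying $\ZFC$ in which $\G^\mu_{<\lambda}(\B)$ is determined for every regular uncountable $\lambda$, every $\mu\le\lambda$, and every Boolean algebra $\B$.
\end{theorem}

\begin{proof}
We iterate with inverse limits, starting from the trivial poset. Given $\P_\alpha$, let $\kappa_\alpha$ be the least supercompact cardinal with $\alpha,\P_\alpha\in V_{\kappa_\alpha}$. Let $\dot\lambda_\alpha$ name the $\alpha$'th regular uncountable cardinal of the extension by $\P_\alpha$, counting from $0$. By Fact~\ref{fact-small}, $\kappa_\alpha$ is supercompact in that extension, and in particular it is larger than $\dot\lambda_\alpha$. Set
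\[
\P_{\alpha+1}=\P_\alpha\ast\dot{\Col}(\dot\lambda_\alpha,<\!\kappa_\alpha).
\]

Forcing creates no regular cardinals, so it is forced that $\dot\lambda_\beta\ge\dot\lambda_\alpha\ge\alpha$ whenever $\beta\ge\alpha$. Let $G$ be generic. By Fact~\ref{fact-iteration}, $V[G]$ satisfies $\ZFC$, and $V[G_\beta]$ is a $<\!\lambda_\alpha$-closed extension of $V[G_\alpha]$ for all $\beta>\alpha$. Hence the regular cardinals up to and including $\lambda_\alpha$ do not change after stage $\alpha$, and $\lambda_\alpha$ is the $\alpha$'th regular uncountable cardinal of $V[G]$. Note also that $\lambda_{\alpha+1}=\kappa_\alpha$.

Now take $\lambda$, $\mu$ and $\B$ in $V[G]$, say $\lambda=\lambda_\alpha$. Fix a limit ordinal $\rho$ above the ranks of $\lambda$ and $\B$, and fix $\beta>\alpha+1$ with $(V_\rho)^{V[G]}\in V[G_\beta]$. The model $V[G_\beta]$ arises from $V[G_\alpha]$ by forcing with $\Col(\lambda,<\!\kappa_\alpha)$ and then with a $<\!\kappa_\alpha$-closed poset. By Theorem~\ref{thm-local}, applied over $V[G_\alpha]$, the game $\G^\mu_{<\lambda}(\B)$ is determined in $V[G_\beta]$. All partitions, runs and strategies for this game have rank below $\rho$, so they are the same in $V[G_\beta]$ and $V[G]$. Therefore the game is determined in $V[G]$.
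\end{proof}

\subsection{Strongly Compact Cardinals}

Supercompactness served to put the list $j\circ g$ into the target model. When there is no tail, any list covering $j[\theta]$ will do.

\begin{proposition}
Theorem~\ref{thm-local} for trivial $\Q$, and hence Theorem~\ref{thm-zapletal}, hold when $\kappa$ is only strongly compact.
\end{proposition}

\begin{proof}
Define $W$, $\theta$ and $F$ as before; now $F\in W$. Let $j:V\to M$ be the ultrapower by a fine $\kappa$-complete ultrafilter on $[\theta]^{<\kappa}$. Then $j$ has critical point $\kappa$, we have ${}^\kappa M\subseteq M$, and there is $x\in M$ with $j[\theta]\subseteq x\subseteq j(\theta)$ and $|x|^M<j(\kappa)$. Define $\R$ and lift $j$ as in Step 2. In $M[G][K]$ there is a surjection $h:\lambda\to x$, and by elementarity there is a reply $y$ such that $\rec(h,y)$ avoids $j(F)$. By the computation of $j(s)$ in Step 2, the set
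\[
A=\{(\alpha,i)\in\theta\times\mu\mid(j(\alpha),i)\in\rec(h,y)\}
\]
avoids $F$, and its domain is $\theta$. Let $\dot A\in W$ be an $\R$-name forced to have these two properties. Then $\gchoose$ builds a descending sequence of conditions $r_\xi\Vdash_\R(\alpha_\xi,i_\xi)\in\dot A$ as in Step 3, with no need for goodness. A fatal subset of the record would be forced by some $r_\eta$ to be a subset of $\dot A$, which is impossible.
\end{proof}

We do not know whether the hypothesis of the global theorem can be lowered in the same way.

\begin{question}
Is the conclusion of Theorem~\ref{thm-global} consistent relative to a proper class of strongly compact cardinals?
\end{question}

\begin{thebibliography}{GJM78}

\bibitem[Dob03]{Dobrinen2003}
N.~Dobrinen, \emph{Games and general distributive laws in Boolean algebras}, Proc. Amer. Math. Soc. \textbf{131} (2003), 309--318.

\bibitem[GJM78]{GJM1978}
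F.~Galvin, T.~Jech, and M.~Magidor, \emph{An ideal game}, J. Symbolic Logic \textbf{43} (1978), 284--292.

\bibitem[Jec84]{Jech1984}
T.~Jech, \emph{More game-theoretic properties of Boolean algebras}, Ann. Pure Appl. Logic \textbf{26} (1984), 11--29.

\bibitem[Jec03]{Jech2003}
T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem[K\"on04]{Koenig2004}
B.~K\"onig, \emph{Generic compactness reformulated}, Arch. Math. Logic \textbf{43} (2004), 311--326.

\bibitem[K\"on07]{Koenig2007}
B.~K\"onig, \emph{Forcing indestructibility of set-theoretic axioms}, J. Symbolic Logic \textbf{72} (2007), 349--360. Numbering as in arXiv:math/0605129.

\bibitem[Lev26]{Levine2026}
M.~Levine, \emph{On determinacy for cut and choose games of uncountable length}, preprint, 2026, arXiv:2607.03444.

\bibitem[MS96]{MagidorShelah1996}
M.~Magidor and S.~Shelah, \emph{The tree property at successors of singular cardinals}, Arch. Math. Logic \textbf{35} (1996), 385--404. Numbering as in arXiv:math/9501220.

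\bibitem[Rei06]{Reitz2006}
J.~Reitz, \emph{The Ground Axiom}, Ph.D. thesis, City University of New York, 2006, arXiv:math/0609064.

\bibitem[Ula64]{Ulam1964}
S.~Ulam, \emph{Combinatorial analysis in infinite sets and some physical theories}, SIAM Review \textbf{6} (1964), 343--355.

\bibitem[Zap95]{Zapletal1995}
J.~Zapletal, \emph{More on the cut and choose game}, Ann. Pure Appl. Logic \textbf{76} (1995), 291--301.

\end{thebibliography}

\end{document}
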